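\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\PG}{PG}

\title{\textbf{Explicit Strong Blocking Sets\\ Approaching the Probabilistic Bound}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime power $q$ and every $k\ge2$ we construct, in deterministic polynomial time, a strong blocking set in $\PG(k-1,q)$ of size at most $(2+O(1/\log q))(q+1)k$. The leading constant $2$ is that of the best known existence result. The main tool is a polynomial-time algorithm for class field towers. A second construction has size less than $4(q+1)k$ for every $q$ and all large $k$. Both extend to strong $s$-blocking sets and give small saturating sets.
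\end{abstract}

\section*{Introduction}

A \emph{strong blocking set} is a subset of $\PG(k-1,q)$ which contains a spanning set of every hyperplane. Such sets are equivalent to \emph{minimal codes} \cite{ABN1,TQLZ}. They have at least $(q+1)(k-1)$ points, and a random choice of lines shows that $2(q+1)k$ points suffice. A central problem is to reach this size by an \emph{explicit} construction, that is, by a deterministic algorithm running in time polynomial in $q$ and $k$.

Bartoli and Borello \cite{BB} concatenated codes satisfying their \emph{outer AB condition} with minimal codes, and obtained explicit sets of size about $q^4k/4$ for infinitely many $k$. Alon, Bishnoi, Das and Neri \cite{ABDN} reached size $C(q+1)k$, with $C$ close to $20$ for large $q$. More recent improvements \cite{BK,Chen,GRSZ} are recalled in Section~\ref{sec:bounds}.

Our main result, Theorem~\ref{thm:main}, is an explicit construction of size at most
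\[
\Bigl(2+\frac{C}{\log q}\Bigr)(q+1)k,
\]
where $C$ is an absolute constant. It holds for \emph{every} prime power $q$, primes included, and for \emph{every} $k\ge 2$. Thus the ratio between the explicit and the probabilistic bound tends to $1$ as $q$ grows. We replace the condition on the weights of the outer code by a condition on ranks, and we satisfy it by evaluating a determinant on a curve, following Guo, Raj, Shangguan and Zhang \cite{GRSZ}. This requires curves over $\F_q$ whose number of rational points is much larger than the genus. Over prime fields such curves are known to exist by class field theory, and we show how to compute them in polynomial time.

The term $C/\log q$ is small only for very large fields. We therefore give two further constructions, which improve the previously recorded explicit bounds already for $q=4$. As applications we obtain small saturating sets and explicit codes close to the Singleton bound over prime fields.

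\paragraph{Outline.} Section~\ref{sec:background} collects definitions, known bounds and the facts on function fields that we use. In Section~\ref{sec:concat} we state the outer rank condition and build outer codes satisfying it. Section~\ref{sec:asymptotic} contains the algorithm for class field towers and the main theorem. Numerical comparisons, applications and the remaining gaps are discussed in Section~\ref{sec:applications}.

\section{Background}\label{sec:background}

It costs little to treat every codimension $s\ge1$ at once; the case described above is $s=1$. Throughout, $\log$ denotes the binary logarithm and
\[
r:=s+1,\qquad \theta:=\frac{q^{r}-1}{q-1},\qquad \beta_q:=\log_q\frac{q^4}{q^3-q+1}.
\]
Note that $\beta_q>1$ and that $\beta_q\to1$ as $q\to\infty$. For $s=1$ we have $r\theta=2(q+1)$.

\subsection{Minimal codes and strong blocking sets}

\begin{definition}
Let $k>s$. A set $\mathcal B\subseteq\PG(k-1,q)$ is a \emph{strong $s$-blocking set} if $\langle\mathcal B\cap\Sigma\rangle=\Sigma$ for every subspace $\Sigma$ of codimension $s$.
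\end{definition}

Let $V$ be an $\F_q$-vector space of dimension $k$. By a \emph{flag} we mean a pair $W'\subset W$ of subspaces of $V$ of dimensions $s$ and $s+1$. We identify a code with its encoding map.

\begin{definition}
A linear map $V\to\F_q^n$ is an \emph{$s$-minimal code} of length $n$ and dimension $k$ if, for every flag $W'\subset W$, one of its coordinates vanishes on $W'$ but not on $W$.
\end{definition}

The nonzero coordinates of such a map are points of the projective space of $V^*$. The subspaces of codimension $s$ of this space are the annihilators of the $W'$, and their hyperplanes are the annihilators of the $W\supset W'$. Hence a code is $s$-minimal if and only if these points form a strong $s$-blocking set, whose size is then at most $n$. For $s=1$ one recovers minimal codes and the correspondence of \cite{ABN1,TQLZ}. The \emph{simplex code} $\F_q^r\to\F_q^\theta$, whose coordinates are all the nonzero linear forms up to scalars, is $s$-minimal.

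\subsection{Known bounds}\label{sec:bounds}

For $s=1$, the lower bound $(q+1)(k-1)$ is proved in \cite{ABNR}. The best known upper bound for large $k$ is probabilistic and equals $(2/\beta_q+o(1))(q+1)k$; see \cite{BDGP,ABN2}, which refine \cite{HN}. For general $s$ the same method gives $(r/\beta_q+o(1))\theta k$; see \cite{BDGP} and Lemma~\ref{lem:inner} below.

On the explicit side, Bishnoi and Kakatelis \cite{BK} lowered the constants of \cite{ABDN}, for instance from $46.32(q+1)k$ to $44.61(q+1)k$ when $q=7$. Chen \cite{Chen} obtained size about $2(q^2-1)k$, which is smaller for small fields. Bishnoi and Tomon \cite{BT} obtained size $O_s(q^sk)$ for all $s$. Guo, Raj, Shangguan and Zhang \cite{GRSZ} improved the dependence on $s$. For $q\ge\mathrm{poly}(s)$ and infinitely many $k$, their sets have size $O(sq^sk)$ if $q$ is not prime and $(2s)^{O(\log s)}q^sk$ if $q$ is prime. Their versions for all $k$ lose a further factor of up to $O(q)$, and for bounded $q$ their coefficient of $q^sk$ is exponential in $s$.

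\subsection{Function fields}\label{sec:ff}

We use the notation of \cite{Sti}. In particular $v_P$ is the valuation at a place $P$, and $\LL(D)$ is the Riemann--Roch space of a divisor $D$. We write $F_P$ for the completion of $F$ at $P$. The following form of the Golod--Shafarevich criterion is due to Serre and Schoof \cite{Serre,Schoof}; see also \cite[\S2.7]{NX}.

\begin{theorem}\label{thm:GS}
Let $S$ be a finite nonempty set of places of a function field $F/\F_q$. Suppose that $F$ has an unramified Galois extension with group $(\mathbb Z/2)^d$ in which $S$ splits completely, where $d\ge2+2\sqrt{|S|+1}$. Then the maximal unramified pro-$2$ extension of $F$ in which $S$ splits completely is infinite.
\end{theorem}

In algorithms, a function field is given by a plane model, possibly singular. The following tasks can be performed deterministically, in time polynomial in $q$, in the degree of the model and in the size of the other inputs. Here the size of a divisor $D$ is $\sum_P|v_P(D)|\deg P$.
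\begin{enumerate}
\item[(A1)] Compute the genus, principal divisors, valuations, residues, local expansions and bases of Riemann--Roch spaces; list the places of degree $e$, in time polynomial also in $q^e$; add and compare divisor classes, using reduced representatives. See \cite{Hess,Diem}. The polynomial factorizations involved are done by Berlekamp's deterministic algorithm.
\item[(A2)] Compute the zeta function, and hence the class number. Lauder and Wan \cite{LW} compute the zeta function of the affine plane curve. It differs from that of $F$ only by the Euler factors coming from singular points and points at infinity, and these are found by (A1).
\end{enumerate}

\section{Strong blocking sets from a rank condition}\label{sec:concat}

\subsection{Outer rank condition}

An outer code is a list of $\F_q$-linear maps $E_1,\dots,E_N:V\to\F_q^h$. We say that it satisfies the \emph{outer rank condition} if every $r$-dimensional subspace of $V$ is mapped injectively by some $E_i$. Such lists are a weak form of lossless rank condensers \cite{GR,FSh,GRSZ}. For $s=1$ and $h=2$ the next lemma is the criterion of Fancsali and Sziklai \cite{FSz}. It is also close to the notion of outer minimality in \cite{ABN2}.

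\begin{lemma}\label{lem:outer}
If $E_1,\dots,E_N$ satisfy the outer rank condition and $I:\F_q^h\to\F_q^n$ is $s$-minimal, then the concatenation $(I\circ E_1,\dots,I\circ E_N)$ is an $s$-minimal code of length $Nn$.
\end{lemma}
\begin{proof}
Given a flag $W'\subset W$, choose $E_i$ injective on $W$. Then $E_i(W')\subset E_i(W)$ is a flag of $\F_q^h$, so some coordinate of $I\circ E_i$ vanishes on $W'$ but not on $W$.
\end{proof}

The outer AB condition limits the rate of the outer code to about $1/q$. For $s=1$, the rank condition allows rate close to $1/2$ over every field.

\subsection{Folded Reed--Solomon outer codes}

Our inner codes come from the greedy version of the probabilistic argument of \cite{HN,BDGP}.

\begin{lemma}\label{lem:inner}
For $h\ge r$, an $s$-minimal code of dimension $h$ and length $\theta\lceil rh/\beta_q\rceil$ can be computed in time $q^{O(rh)}$.
\end{lemma}
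\begin{proof}
Say that a linear map $A:\F_q^h\to\F_q^r$ \emph{separates} a flag if $A(W')\ne A(W)$. In this case some coordinate of the simplex code vanishes on $A(W')$ but not on $A(W)$.

Let $A$ be uniformly random, and let $\pi$ be the probability that $\dim A(W')<s$. If $s-1$ basis vectors of $W'$ have independent images, the image of the last one falls in their span with probability $q^{-2}$. So $\pi\ge q^{-2}$, and $A$ fails to separate the flag with probability at most
\[
\frac{1-\pi}{q}+\frac{\pi}{q^2}\le\frac{q^3-q+1}{q^4}=q^{-\beta_q}.
\]
By exhaustive search we can therefore choose maps one at a time, each leaving at most a fraction $q^{-\beta_q}$ of the remaining flags unseparated. There are fewer than $q^{rh}$ flags, so none is left after $\lceil rh/\beta_q\rceil$ steps. Compose each chosen map with the simplex code.
\end{proof}

The outer codes are analysed with the folded Wronskian of \cite{FSh,GK}.

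\begin{theorem}\label{thm:folded}
Fix $s\ge1$ and $\epsilon>0$. There are explicit strong $s$-blocking sets in $\PG(k-1,q)$ of size at most
\begin{enumerate}
\item[(a)] $3r^3\theta k$, for all $q$ and all $k>s$;
\item[(b)] $(r^2/\beta_q+\epsilon)\theta k$, for all $q$ and all $k\ge k_0(q,s,\epsilon)$.
\end{enumerate}
In particular, for each fixed $q$ and all large $k$ there are explicit strong blocking sets of size less than $4(q+1)k$.
\end{theorem}
\begin{proof}
Fix an integer $u\ge1$. Let $Q=q^m$ be the least power of $q$ greater than $rk+u$, let $\gamma$ generate $\F_Q^*$, and put $K=\lceil k/m\rceil$ and $N=\lfloor r(K-1)/u\rfloor+1$. Then
\[
r(K-1)<Nu<Q.
\]
Let $V$ be a $k$-dimensional $\F_q$-space of polynomials in $\F_Q[X]$ of degree less than $K$, and put
\[
E_i(f)=\bigl(f(\gamma^{iu}),f(\gamma^{iu+1}),\dots,f(\gamma^{iu+u+s-1})\bigr)\in\F_Q^{u+s}\cong\F_q^{m(u+s)},\qquad 0\le i<N.
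\]

Let $W\subseteq V$ have dimension $r$. Its $\F_Q$-span $U$ has a basis of monic polynomials $f_1,\dots,f_t$ of distinct degrees $d_1,\dots,d_t$, with $t\le r$. Consider
\[
\Delta(X)=\det\bigl(f_j(\gamma^aX)\bigr)_{0\le a<t,\ 1\le j\le t}.
\]
The coefficient of $X^{d_1+\dots+d_t}$ is the Vandermonde determinant of the distinct elements $\gamma^{d_j}$. So $\Delta\ne0$, and $\deg\Delta\le r(K-1)$. If $E_i$ is not injective on $U$, then $\Delta$ vanishes at $\gamma^{iu},\dots,\gamma^{iu+u-1}$. This cannot happen for all $i$, so the outer rank condition holds.

Lemmas~\ref{lem:outer} and~\ref{lem:inner} now give an $s$-minimal code of length at most
\begin{equation}\label{eq:length}
\theta\Bigl(\frac{rk}{mu}+1\Bigr)\Bigl\lceil\frac{rm(u+s)}{\beta_q}\Bigr\rceil
\end{equation}
in time $Q^{O(r(u+s))}$. This is polynomial in $q$ and $k$, since $Q\le q(rk+u)$.

For $u=1$ we have $m\le rk+1$, so \eqref{eq:length} is at most $\theta(r^3k+r^2m)\le3r^3\theta k$. This proves (a). If $k\to\infty$ with $q$ and $u$ fixed, then $m\to\infty$ and $m=O(\log k)$. So \eqref{eq:length} equals $(1+s/u+o(1))r^2\theta k/\beta_q$, and a large $u$ gives (b).
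\end{proof}

\begin{remark}
The size in (b) is $O(s^2q^sk)$ over every field, which is smaller than the bounds of \cite{GRSZ} for prime fields and small fields when $s$ is large. On the other hand, the exponent in our running time depends on $s$ and $\epsilon$.
\end{remark}

\subsection{Outer codes from curves}

Theorem~\ref{thm:folded} loses a factor of about $r$ in the inner code. To avoid this loss we use the simplex code as inner code, which requires $h=r$. We first recall a greedy choice of divisors, as used by Randriambololona \cite{Ran}.

\begin{lemma}\label{lem:divisor}
Let $F$ have genus $g$ and more than $2g$ rational places, and let $Z$ be a divisor of degree $0$. One can compute in polynomial time a divisor $B$ of degree $g-1$ with $\LL(B)=\LL(B+Z)=0$.
\end{lemma}
\begin{proof}
Let $A$ satisfy $\LL(A)=0$ and $\deg A\le g-2$, and let $R$ be the sum of the rational places $P$ with $\LL(A+P)\ne0$. Let $\mathcal K$ be a canonical divisor. By Riemann--Roch, $\LL(\mathcal K-A)$ has dimension $g-1-\deg A\ge1$ and equals $\LL(\mathcal K-A-P)$ for each such $P$. It therefore equals $\LL(\mathcal K-A-R)$, whence
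\[
g-1-\deg A\le\deg(\mathcal K-A-R)+1,
\]
that is, $\deg R\le g$. Now start from any $B$ of degree $-1$ and add rational places one at a time. At each of the $g$ steps, the two vanishing conditions exclude at most $2g$ places.
\end{proof}

The next construction follows the idea of \cite{GRSZ} of carrying the rank extractors of \cite{GR,FSh} to function fields, with pole orders making up for the shortage of constants. We add a semilinear twist, and we use Lemma~\ref{lem:divisor} to keep the contribution of the genus small.

\begin{theorem}\label{thm:curve}
Let $Q=q^m$, and assume that $m=1$ or $s=1$. Let $F/\F_Q$ have genus $g$, let $K\ge1$, and put
\[
n=rK+\binom r2\Bigl\lfloor\frac{K-1}{q-1}\Bigr\rfloor,\qquad N=n+s(g-1).
\]
Suppose that $F$ has at least $\max\{N,2g+1\}$ rational places. Then one can compute in polynomial time $\F_q$-linear maps $E_1,\dots,E_N:\F_Q^K\to\F_Q^r$ such that any $r$ vectors independent over $\F_q$ are sent by some $E_i$ to vectors independent over $\F_Q$.
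\end{theorem}
\begin{proof}
Put $b(j)=\lfloor j/(q-1)\rfloor$ and $k_a=K+a\,b(K-1)$ for $0\le a\le s$, so that $\sum_ak_a=n$. Let $G=P_1+\dots+P_N$ be a sum of distinct rational places, and let $P_0$ be any rational place. Fix a local parameter $z_i$ at each $P_i$. Pole orders and leading coefficients refer to expansions in $z_0$.

By Lemma~\ref{lem:divisor}, choose $B$ of degree $g-1$ with $\LL(B)=0$. Apply the lemma again to $Z=sB+nP_0-G$, which has degree $0$, and call the result $B_s$. Put $B_a=B$ for $a<s$, and let $D_a=B_a+k_aP_0$ and $D=\sum_aD_a$. Then
\begin{equation}\label{eq:vanish}
\LL(D-G)=\LL(B_s+Z)=0.
\end{equation}
Since $\LL(B_a)=0$ and $\deg B_a=g-1$, we have $\dim\LL(B_a+jP_0)=j$ for all $j\ge0$. So for $0\le j<k_a$ there is $e_{a,j}\in\LL(D_a)$ with leading coefficient $1$ and pole order exactly $\delta_a+j$, where $\delta_a=v_{P_0}(B_a)+1$.

Let $\omega$ generate $\F_Q^*$. For $x=(x_0,\dots,x_{K-1})\in\F_Q^K$ define
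\[
T_a(x)=\sum_{j=0}^{K-1}\omega^{aj}x_j^{q^a}\,e_{a,\,j+a\,b(j)}\in\LL(D_a),
\qquad
E_i(x)=\Bigl(\bigl(z_i^{v_{P_i}(D_a)}T_a(x)\bigr)(P_i)\Bigr)_{0\le a\le s}.
\]
These maps are $\F_q$-linear. Let $w_0,\dots,w_s$ be independent over $\F_q$, and put
\[
\Delta=\det\bigl(T_a(w_c)\bigr)_{0\le a,c\le s}\in\LL(D).
\]
If $E_i(w_0),\dots,E_i(w_s)$ are dependent over $\F_Q$ for every $i$, then $\Delta\in\LL(D-G)$. By \eqref{eq:vanish}, it suffices to show that $\Delta\ne0$.

Let $j_c$ be the last nonzero position of $w_c$, and let $y_c$ be the entry in that position. After a change of basis over $\F_q$ we may assume that $j_0\le\dots\le j_s$, and that the $y_c$ sharing the same position are independent over $\F_q$. The function $T_a(w_c)$ has pole order $\delta_a+j_c+a\,b(j_c)$ and leading coefficient $\omega^{aj_c}y_c^{q^a}$. Hence the term of $\Delta$ indexed by a permutation $\pi$ has pole order
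\[
\sum_a\delta_a+\sum_cj_c+\sum_aa\,b(j_{\pi(a)}).
\]
Split $\{0,\dots,s\}$ into the maximal intervals $I$ on which $c\mapsto b(j_c)$ is constant. By the rearrangement inequality, the pole order is largest exactly when $\pi$ preserves every $I$. The corresponding coefficient of $\Delta$ is
\[
\prod_I\det\bigl(\omega^{aj_c}y_c^{q^a}\bigr)_{a,c\in I}.
\]
Within one interval, the positions $j_c$ differ by less than $q-1$.

If $m=1$, the $j_c$ are distinct and $y_c^q=y_c$. Each factor is then a nonzero multiple of the Vandermonde determinant of the distinct elements $\omega^{j_c}$, $c\in I$.

If $s=1$, the only factor which could vanish is the one for $I=\{0,1\}$, namely
\[
y_0y_1\bigl(\omega^{j_1}y_1^{q-1}-\omega^{j_0}y_0^{q-1}\bigr).
\]
If it vanishes, then $\omega^{j_1-j_0}$ is a $(q-1)$-th power. So $q-1$ divides $j_1-j_0$, which forces $j_0=j_1$. But then $y_0/y_1\in\F_q$, contrary to the choice of the basis. In both cases $\Delta\ne0$.
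\end{proof}

\section{Asymptotic results}\label{sec:asymptotic}

\subsection{Class field towers in polynomial time}

Serre \cite{Serre} proved that over every $\F_q$ there are curves of arbitrarily large genus $g$ with $\Omega(g\log q)$ rational points. We make this result algorithmic. The full Hilbert class field may have degree exponential in $g$, so we climb the tower one quadratic extension at a time. In odd characteristic this requires the $2$-torsion of the class group. Related randomized algorithms for torsion subgroups are given in \cite{Cou,Bruin}.

\begin{lemma}\label{lem:step}
Let $F/\F_q$ have genus $g\ge1$, and let $S$ be a nonempty set of rational places. If $F$ has an unramified quadratic extension in which $S$ splits completely, then such an extension can be computed in deterministic polynomial time.
\end{lemma}
\begin{proof}
Fix $P_0\in S$ and a local parameter at $P_0$.

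\smallskip
\emph{Even $q$.} Put $\wp(z)=z^2+z$, and let $\wp(y)=f$ define an extension as in the statement. Since it is unramified, for each place $P$ there is $z_P\in F$ with $v_P(f+\wp(z_P))\ge0$. We take $z_P=0$ where $f$ is regular. The divisor $(2g-1)P_0$ is nonspecial, so there is $z\in F$ with $v_P(z-z_P)\ge0$ for $P\ne P_0$ and $v_{P_0}(z-z_{P_0})\ge-(2g-1)$. Replacing $f$ by $f+\wp(z)$, we may assume that $f$ belongs to
\[
H=\{f\in\LL((4g-2)P_0)\mid f\in\wp(F_P)\text{ for all }P\in S\}.
\]
The map $\wp$ is $\F_2$-linear and sends the maximal ideal at $P$ onto itself. So the condition at $P$ is $\F_2$-linear and involves only the terms of nonpositive order in the expansion of $f$. Thus $H$ can be computed by linear algebra, and so can
\[
H\cap\wp(F)=\wp\bigl(\LL((2g-1)P_0)\bigr).
\]
We have shown that the latter is a proper subspace of $H$. Any $f\in H$ outside it defines a quadratic extension which is unramified away from $P_0$ and split at $S$, as required.

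\smallskip
\emph{Odd $q$.} Let $J$ be the group of divisor classes of degree $0$. By class field theory, the Artin map identifies $J$ with the Galois group of the maximal unramified abelian extension in which $P_0$ splits completely. The Frobenius element of a place $P$ is the class $[P-(\deg P)P_0]$.

We first recall a standard set of generators. Let $e$ be least with $q^{e/2}\ge4g$, and let $\mathcal P$ be the set of places of degree dividing $e$. Since $q^e<16g^2q$, we can list $\mathcal P$. Suppose that a nontrivial character $\chi$ of $J$ were trivial on the Frobenius elements of all $P\in\mathcal P$. Weil's bounds for the zeta function and for the $L$-function of $\chi$ \cite[Chapter~9]{Rosen} would give
\[
q^e+1-2gq^{e/2}\le\sum_{P\in\mathcal P}\deg P=\sum_{P\in\mathcal P}(\deg P)\,\chi(P)^{e/\deg P}\le(2g-2)q^{e/2},
\]
which is false. So these Frobenius elements generate $J$.

For $\tau=[D]\in J[2]$, let $f_\tau$ be the function with divisor $2D$ and leading coefficient $1$ at $P_0$. The map $\tau\mapsto f_\tau$ is an injective homomorphism $J[2]\to F^*/F^{*2}$. The fields $F(\sqrt{f_\tau})$ with $\tau\ne0$ are exactly the unramified quadratic extensions in which $P_0$ splits. Define $\lambda_P(\tau)\in\F_2$ to be $0$ if $f_\tau$ is a square in $F_P$, and $1$ otherwise. Each $\lambda_P$ is linear and is computable by (A1). If $\lambda_P(\tau)=0$ for all $P\in\mathcal P$, then a generating set of $J$ acts trivially on $\sqrt{f_\tau}$, so $\tau=0$. Hence $(\lambda_P)_{P\in\mathcal P}$ embeds $J[2]$ in $\F_2^{\mathcal P}$, and linear relations in $J[2]$ can be found by Gaussian elimination.

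Next we compute a basis of $J[2]$. Compute $|J|$ by (A2), and multiply the generators by its odd part. Discarding zeros, we obtain generators $a_i$ of the Sylow $2$-subgroup. Let $o_i$ be the order of $a_i$, found by repeated doubling, and put $\tau_i=(o_i/2)a_i$. Suppose that $\sum_{i\in I}\tau_i=0$ for some nonempty $I$. Choose $j\in I$ with $o_j$ least, and replace $a_j$ by
\[
\sum_{i\in I}(o_i/o_j)\,a_i,
\]
discarding it if it is zero. The group generated is unchanged, and the new element has order at most $o_j/2$. So after at most $|\mathcal P|\log|J|$ replacements the $\tau_i$ are independent; recall that $\log|J|=O(g\log q)$. The sum of the groups $\langle a_i\rangle$ is then direct, because a nontrivial relation, multiplied by a suitable power of $2$, would give one among the $\tau_i$. Thus the $\tau_i$ form a basis of $J[2]$.

Finally, solve the linear system $\lambda_P(\tau)=0$, $P\in S$. By hypothesis it has a solution $\tau\ne0$, and we output $F(\sqrt{f_\tau})$.
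\end{proof}

\begin{theorem}\label{thm:tower}
Given a prime power $q\ge2^{30}$ and $n\ge1$, one can compute deterministically, in time polynomial in $q$ and $n$, a function field over $\F_q$ with at least $n$ rational places and genus at most $15n/\log q$.
\end{theorem}
\begin{proof}
If $n\le q$, take $\F_q(x)$. Assume $n>q$, and put $t=\lfloor(\log q)/3\rfloor\ge10$ and $\mu=2t+3$.

\emph{The base field.} We proceed as in Serre's argument. Take distinct $\alpha_1,\dots,\alpha_\mu\in\F_q$, and consider the quadratic extensions of $\F_q(x)$ given by
\[
y_j^2=c_j(x-\alpha_j)\quad(q\text{ odd}),\qquad\qquad y_j^2+y_j=c_j+\frac1{x-\alpha_j}\quad(q\text{ even}).
\]
For odd $q$, the constant $c_j$ is $1$ or a fixed nonsquare. For even $q$, it is $0$ or a fixed element of absolute trace $1$. Each of the other $q-\mu$ finite rational places splits in the $j$-th extension for exactly one of the two choices. Choosing the $c_j$ in turn, we ensure that at least $(q-\mu)/2^\mu$ of them split completely in $M=\F_q(x,y_1,\dots,y_\mu)$.

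The place $x=\alpha_j$ ramifies in the $j$-th extension only. So $M/\F_q(x)$ has group $(\mathbb Z/2)^\mu$, and this place has ramification index $2$ in $M$. For odd $q$ the place at infinity also has index $2$, since tame inertia is cyclic. No other place ramifies. Let $F_0$ be the quadratic extension of $\F_q(x)$ generated by $y_1\cdots y_\mu$ if $q$ is odd, and by $y_1+\dots+y_\mu$ if $q$ is even. As $\mu$ is odd, every place which ramifies in $M$ already ramifies in $F_0$. Hence $M/F_0$ is unramified, with group $(\mathbb Z/2)^{2t+2}$. The genus $g_0$ of $F_0$ is $t+1$ for odd $q$ and $2t+2$ for even $q$.

The number of rational places of $F_0$ which split completely in $M$ is at least
\[
2(q-\mu)/2^\mu\ge q/2^{2t+3}\ge2^{t-3}\ge t^2.
\]
Let $S_0$ consist of $t^2-1$ of them. By Theorem~\ref{thm:GS}, the maximal unramified pro-$2$ extension $F_\infty$ of $F_0$ in which $S_0$ splits completely is infinite.

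\emph{The tower.} Suppose that $F_i\subseteq F_\infty$ has degree $2^i$ over $F_0$, and let $S_i$ be the set of its places above $S_0$. These places are rational, so the constant field of $F_i$ is $\F_q$. The infinite pro-$2$ group $\mathrm{Gal}(F_\infty/F_i)$ has an open subgroup of index $2$. So Lemma~\ref{lem:step} applies to $(F_i,S_i)$ and returns a field $F_{i+1}$. The Galois closure of $F_{i+1}/F_0$ is an unramified $2$-extension in which $S_0$ splits completely. Hence $F_{i+1}\subseteq F_\infty$, whichever extension was returned, and the process continues.

We have $|S_i|=2^i(t^2-1)$, and by the Hurwitz formula the genus of $F_i$ is
\[
g_i=2^i(g_0-1)+1\le2^i(2t+2)=\frac{2|S_i|}{t-1}.
\]
Stop at the first $i$ with $|S_i|\ge n$. Since $|S_0|<n$, we have $|S_i|<2n$. Moreover $t-1\ge\frac13\log q-2\ge\frac4{15}\log q$. Therefore $g_i\le15n/\log q$.

\emph{The running time.} We must keep the description of the fields from growing over successive steps. After adjoining a root to obtain $F_i$, compute a plane model from a primitive element. Then compute functions $u,v$ with pole divisors $2g_iP$ and $(2g_i+1)P$, for some $P\in S_i$. Their degrees are coprime, so $F_i=\F_q(u,v)$ and one of them is separating. Their irreducible relation has degree at most $4g_i+1$ and is found by linear algebra. We take it as the new model. To locate $S_i$ in this model, list its rational places, compute for each a nonconstant function of $u,v$ with a pole only there, and find that pole in the old model.

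The data passed to the next step thus have size polynomial in $q$ and $2^i$, independently of the earlier steps. There are $O(\log n)$ steps, each taking time polynomial in $q$ and $n$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Fix $s\ge1$. For every prime power $q$ and every $k>s$ there is an explicit strong $s$-blocking set in $\PG(k-1,q)$ of size at most
\[
\Bigl(s+1+\frac{C_s}{\log q}\Bigr)\frac{q^{s+1}-1}{q-1}\,k,
\]
where $C_s$ depends only on $s$. For $q\ge2^{30(s+1)}$ one can take $C_s=31s(s+1)$. In particular, there are explicit minimal codes of dimension $k$ and length at most $(2+C_1/\log q)(q+1)k$.
\end{theorem}
\begin{proof}
If $q<2^{30r}$, use Theorem~\ref{thm:folded}(a) and note that $3r^3\le90r^4/\log q$.

Let $q\ge2^{30r}$, and let $n$ be as in Theorem~\ref{thm:curve} with $m=1$ and $K=k$. Theorem~\ref{thm:tower} provides a function field with at least $2n$ rational places and genus $g\le30n/\log q\le n/r$. Since $2n\ge n+sg$ and $2n>2g$, Theorem~\ref{thm:curve} applies. It gives $N$ maps $\F_q^k\to\F_q^r$ satisfying the outer rank condition, where
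\[
N\le n+sg\le rk\Bigl(1+\frac{s}{2(q-1)}\Bigr)\Bigl(1+\frac{30s}{\log q}\Bigr)\le rk\Bigl(1+\frac{31s}{\log q}\Bigr).
\]
By Lemma~\ref{lem:outer}, their concatenation with the simplex code is $s$-minimal, of length $N\theta$.
\end{proof}

\subsection{Fields of moderate size}

For moderate $q$ and suitable dimensions, the Garcia--Stichtenoth tower, also used in \cite{BB}, gives better constants. Part (a) below should be seen as a quantitative form of the argument of \cite{GRSZ}.

\begin{theorem}\label{thm:moderate}
For infinitely many $k$ there are explicit strong blocking sets in $\PG(k-1,q)$ of size at most $(c+o(1))(q+1)k$, where
\begin{enumerate}
\item[(a)] $c=\bigl(2+\frac1{q-1}\bigr)\bigl(1+\frac1{\sqrt q-2}\bigr)$ if $q\ge9$ is a square;
\item[(b)] $c=3+\frac9{2(q-2)}$ for every $q\ge3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ell\ge3$ be a prime power. The $i$-th field of the tower of \cite{GS} over $\F_{\ell^2}$ has genus less than $\ell^i$ and at least $(\ell-1)\ell^i$ rational places. Each level is given by an explicit equation of degree $\ell$, so plane models can be computed level by level as in the proof of Theorem~\ref{thm:tower}. Take $\ell=\sqrt q$ in (a) and $\ell=q$ in (b), and apply Theorem~\ref{thm:curve} with $s=1$, $Q=\ell^2$ and
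\[
K=\Bigl\lfloor\frac{q-1}{2q-1}(\ell-2)\ell^i\Bigr\rfloor.
\]
Its hypotheses hold, since $N\le\frac{2q-1}{q-1}K+\ell^i\le(\ell-1)\ell^i$. As $i\to\infty$,
\[
\frac NK\le\frac{(2q-1)(\ell-1)}{(q-1)(\ell-2)}+o(1).
\]
In case (a) we have $k=K$, and we concatenate with the simplex code.

In case (b) we have $k=2K$, and we descend to $\F_q$ as in Karatsuba multiplication. Write each of the $N$ maps as $A+\omega B$, where $\omega$ generates $\F_{q^2}^*$ and $A,B$ take values in $\F_q^2$. Given independent $w_0,w_1$, choose a map whose values on them are independent over $\F_{q^2}$. Let $M_A,M_B$ be the $2\times2$ matrices of $A,B$ on $w_0,w_1$. The polynomial $\det(M_A+XM_B)$ has degree at most $2$ and does not vanish at $\omega$. Hence one of $M_A$, $M_B$, $M_A+M_B$ is invertible. The $3N$ maps $A$, $B$, $A+B$ therefore satisfy the outer rank condition, and $3N/k\le\frac{3(2q-1)}{2(q-2)}+o(1)$. We conclude with the simplex code as before.
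\end{proof}

\section{Numerical results and applications}\label{sec:applications}

\subsection{Comparison for small fields}

Table~\ref{tab} lists the asymptotic bounds on the ratio between size and dimension for $s=1$, rounded to one decimal. Our entries come from Theorem~\ref{thm:folded}(b) for $q\le5$ and from Theorem~\ref{thm:moderate}(b) for $q\ge7$.

\begin{table}[!ht]
\centering
\begin{tabular}{l|c|c|c|c|c|c}
$q$ & 4 & 5 & 7 & 8 & 9 & 11\\
\hline
Explicit, as recorded in \cite{Chen} & 31.2 & 78.5 & 150.3 & 195.2 & 246.2 & 363.6\\
Explicit, this paper & 19.3 & 23.5 & 31.2 & 33.8 & 36.4 & 42.0\\
Probabilistic, $2(q+1)/\beta_q$ & 9.7 & 11.8 & 15.9 & 17.9 & 19.9 & 23.9
\end{tabular}
\caption{Size of strong blocking sets in $\PG(k-1,q)$, divided by $k$}\label{tab}
\end{table}

\begin{remark}
For fixed $q$ we do not reach the probabilistic bound. We come within a factor $2+\epsilon$ of it for every $q$, and within a factor tending to $1$ only as $q\to\infty$. For $q=2$ and $q=3$, the known explicit ratios $35/6$ (see \cite{BSS}) and $312/23$ (see \cite{BDGP}) are smaller than ours. The factor of about $2$ between the probabilistic bound and the lower bound also remains.
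\end{remark}

\subsection{Saturating sets and codes over prime fields}

A set of points is \emph{$\rho$-saturating} if every point of the space lies in the span of $\rho+1$ of its points, and $\rho$ is least with this property. By \cite{DGMP}, a strong blocking set of a subgeometry $\PG(k-1,q)$ is $(k-2)$-saturating in $\PG(k-1,q^{k-1})$. Theorem~\ref{thm:main} therefore improves the size of about $q^4k/4$ obtained in \cite{BB}, and removes the restriction on the dimension.

\begin{corollary}
For every $q$ and every $k\ge2$ there is an explicit $(k-2)$-saturating set in $\PG(k-1,q^{k-1})$ of size at most $(2+C_1/\log q)(q+1)k$.
\end{corollary}

Finally, Theorem~\ref{thm:tower} has a consequence which does not involve minimality.

\begin{corollary}
For every prime power $q\ge2^{30}$, in particular for every such prime, and all $1\le k\le n$, one can compute in time polynomial in $q$ and $n$ a linear $[n,k,d]_q$ code with $k+d\ge n+1-15n/\log q$.
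\end{corollary}
\begin{proof}
Take the function field of Theorem~\ref{thm:tower}, of genus $g$. If $k+g>n$, any $k$-dimensional code will do. Otherwise, an algebraic geometry code of length $n$ attached to a divisor of degree $k+g-1$ has dimension at least $k$ and minimum distance at least $n-k-g+1$. Take a $k$-dimensional subcode.
\end{proof}

\end{document}
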